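\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Exp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{{\bf An elementary proof of the optimal lower tail estimate\\
for geometric last passage percolation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the uniform lower tail estimate of Baik, Deift,
McLaughlin, Miller and Zhou for last passage percolation with geometric
weights, with the same range and the same error terms. The probability in
question is a tail probability for the smallest point of a Jacobi ensemble.
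One integration by parts and a rank one variance bound place the logarithmic
derivative of the density of this point between two explicit quantities, and
the estimate follows by integration. No Riemann-Hilbert problem, equilibrium
measure or limit theorem is used.
\end{abstract}

\section{Introduction}

The subject of this paper is the growth model analyzed by Johansson in
\cite{J}. Fix $0<t<1$, and attach to the sites $(i,j)$, $i,j\ge1$,
independent weights with
\begin{equation}
  \Prob(w(i,j)=k)=(1-t^2)t^{2k},\qquad k=0,1,2,\dots.
\end{equation}
The last passage time $G(M,N)$ is the largest total weight of a lattice path
from $(1,1)$ to $(M,N)$ with steps $(1,0)$ and $(0,1)$. For $\gamma\ge1$ put
\begin{equation}\label{e-ab}
  a_0=\frac{1-t^2}{t((\gamma+1)t+2\sqrt\gamma)},\qquad
  b_0=\frac{t^{1/3}\gamma^{-1/6}}{1-t^2}
  (t+\sqrt\gamma)^{2/3}(1+t\sqrt\gamma)^{2/3},
\end{equation}
and write $[\,\cdot\,]$ for the integer part. It is shown in \cite{J} that the
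law of $(G([\gamma N],N)-N/a_0)/(b_0N^{1/3})$ converges to the GUE
Tracy-Widom distribution $F$. This distribution satisfies
$\log F(-x)\sim-x^3/12$ as $x\to\infty$. Baik, Deift, McLaughlin, Miller and
Zhou proved that the same decay holds at finite $N$, all the way to the large
deviation scale.

\begin{thm}[{\cite[Theorem 1.1]{BDMMZ}}]\label{mainthm}
Given $0<t<1$ and $\gamma_0\ge1$, there are positive constants
$L,\delta,c,N_0$ with the following property. If $N\ge N_0$,
$1\le\gamma\le\gamma_0$ and $L\le x\le\delta N^{2/3}$, then
\begin{equation}\label{e-main}
  \log\Prob\Bigl(G([\gamma N],N)\le\frac N{a_0}-xb_0N^{1/3}\Bigr)
  =-\frac{x^3}{12}+O(x^4N^{-2/3})+O(\log x),
\end{equation}
where the implied constants depend only on $t$ and $\gamma_0$, and
\begin{equation}\label{e-bound}
  \Prob\Bigl(G([\gamma N],N)\le\frac N{a_0}-xb_0N^{1/3}\Bigr)\le e^{-cx^3}.
\end{equation}
\end{thm}

The choice $x=yN^{2/3-\alpha}$ gives the moderate deviations.

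\begin{cor}[\cite{BDMMZ}]
If $\gamma\ge1$, $0<\alpha<\frac23$ and $y>0$, then
\begin{equation}
  \lim_{N\to\infty}\frac1{N^{2-3\alpha}}
  \log\Prob\Bigl(G([\gamma N],N)\le\frac N{a_0}-yb_0N^{1-\alpha}\Bigr)
  =-\frac{y^3}{12}.
\end{equation}
\end{cor}

Applications to the convergence of moments and to transversal fluctuations
can be found in \cite{BDMMZ}.

The proof in \cite{BDMMZ} starts from a Toeplitz determinant and applies the
Deift-Zhou steepest descent method to the associated Riemann-Hilbert problem.
It requires the global trajectory structure of a quadratic differential, a
$g$-function, Airy parametrices at two merging endpoints, a summation argument
from \cite{LMR}, and Johansson's limit theorem. Classical methods are noted
there to give the weaker bound $e^{-cx^{3/2}}$. We know of no other proof of
the full theorem. For the Hermite and Laguerre ensembles, and hence for
exponential weights, cubic lower tail bounds have been obtained from
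tridiagonal matrix models \cite{LR,BBBK}. The work closest to ours is that of
Byun, Charlier, Moreillon and Simm \cite{BCMS}. They identified
$\Prob(G(M,N)\le n)$ with a gap probability of the Jacobi unitary ensemble,
and combined this with known asymptotics for that ensemble to expand the
probability when the deviation is a fixed multiple of $N$.

Our purpose is to prove Theorem \ref{mainthm} by elementary real analysis. We
also pass to the Jacobi ensemble, but we study the \emph{density} $f$ of its
smallest point. Condition on this point being at $q$. An integration by parts
expresses $f'(q)/f(q)$ through explicit terms and the second moment of a
linear statistic $X(z)$, where $z\in(0,q)$ is a free parameter. The second
moment is nonnegative for every $z$, which bounds $f'/f$ from one side. For
some $z$ the mean of $X(z)$ vanishes, and the second moment is then a variance,
which is small. This bounds $f'/f$ from the other side. After scaling, the two
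bounds differ by $O(1/x)$, which integrates to the $O(\log x)$ in
\eqref{e-main}. The constant of integration is fixed by $\int f=1$.

\begin{rem}
We quote four results, each stated where it is used: Johansson's exact
formula for the law of $G(M,N)$, Andr\'eief's identity, Pr\'ekopa's theorem,
and the formula for the variance of a linear statistic of an orthogonal
polynomial ensemble. None of them involves asymptotics.
\end{rem}

\begin{rem}
Several ingredients are borrowed. Lemma \ref{lem-dual} is the identity of
\cite{BCMS}, proved there with Schur functions; we include a short direct
derivation. Lemma \ref{lem-loop} is a loop equation, a standard tool (see
\cite{J98}), which was used in \cite{BEMN,BN} to compute large $N$ expansions
for the tails of the extreme eigenvalue. Combining loop equations with
positivity is the idea behind the matrix bootstrap \cite{Lin}.
Lemma \ref{lem-var} is a form of the familiar Christoffel-Darboux variance
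bound (see \cite{PS}). Log-concavity of the laws of extreme eigenvalues was
observed in \cite{BKM}. What appears to be new is the two-sided estimate of
Proposition \ref{prop1}, and the resulting proof of the theorem.
\end{rem}

The paper is arranged as follows. Section \ref{sec-setup} relates $G(M,N)$ to
the Jacobi ensemble and states the basic estimate, Proposition \ref{prop1}.
Its lower bound is proved in Section \ref{sec-loop} and its upper bound in
Section \ref{sec-var}. In Section \ref{sec-proof} we rescale and integrate
to obtain Theorem \ref{mainthm}.

\section{Basic formulae}\label{sec-setup}

In Sections \ref{sec-setup}--\ref{sec-var} the integers $M\ge N\ge2$ and
$n\ge1$ are fixed, and $m:=M-N$. Write $\Delta(y)=\prod_{i<j}(y_j-y_i)$. The
Jacobi ensemble is the probability density
\begin{equation}\label{e-rho}
  \rho(\lambda)=\frac1Z\,\Delta(\lambda)^2
  \prod_{i=1}^N\lambda_i^n(1-\lambda_i)^m,
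  \qquad 0<\lambda_1<\dots<\lambda_N<1.
\end{equation}
The density of $\lambda_1$ is
\begin{equation}\label{e-f}
  f(q)=\int_{q<\lambda_2<\dots<\lambda_N<1}
  \rho(q,\lambda_2,\dots,\lambda_N)\,d\lambda_2\cdots d\lambda_N .
\end{equation}
On $(0,1)$ it is a positive polynomial. Pr\'ekopa's theorem \cite{Pr} says
that every marginal of a log-concave density on $\R^N$ is log-concave. The
domain in \eqref{e-rho} is convex, and on it $\rho$ is a product of positive
affine functions. Hence \emph{$f$ is log-concave}.

\begin{lem}\label{lem-dual}
For $0<t<1$,
\begin{equation}\label{e-dual}
  \Prob(G(M,N)\le n)=\int_{t^2}^1f(y)\,dy .
\end{equation}
\end{lem}

\begin{proof}
Put $q=t^2$ and $K=n+N-1$. Johansson's formula \cite[Proposition 1.3]{J} reads
\begin{equation}
  \Prob(G(M,N)\le n)=\frac{Z_K}{Z_\infty},\qquad
  Z_K:=\sum_{0\le h_1,\dots,h_N\le K}\Delta(h)^2
  \prod_{i=1}^N\frac{(h_i+m)!}{h_i!}\,q^{h_i}.
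\end{equation}
We use Andr\'eief's identity in the following form. If $(P_i)$ and $(Q_j)$,
$0\le i,j<N$, are bases of the polynomials of degree less than $N$, and $\nu$
is a measure with finite moments, then
$\det(\int P_iQ_j\,d\nu)$ equals $\int\Delta^2\,d\nu^{\otimes N}$ times a
nonzero constant depending only on the two bases. With
$P_i(h)=h(h-1)\cdots(h-i+1)$ and $Q_j(h)=(h+m+1)\cdots(h+m+j)$, the matrix
entries corresponding to $Z_K$ are
$\sum_{h=i}^K\frac{(h+m+j)!}{(h-i)!}q^h$. Rescaling rows and columns, we get
\begin{equation}
  \frac{Z_K}{Z_\infty}=\frac{\det H(K)}{\det H(\infty)},\qquad
  H_{ij}(K):=(1-q)^{m+i+j+1}\sum_{k=0}^{K-i}\frac{(k+m+i+j)!}{k!}\,q^k .
\end{equation}
By the binomial series $H_{ij}(\infty)=(m+i+j)!$, which does not depend on
$q$. For integers $l,d\ge0$ we have
\begin{equation}
  (1-q)^{d+1}\sum_{k=0}^l\frac{(k+d)!}{k!}\,q^k
  =\frac{(l+d+1)!}{l!}\int_q^1y^l(1-y)^d\,dy ,
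\end{equation}
since both sides vanish at $q=1$ and the derivative of the left side
telescopes to that of the right side. Therefore
\begin{equation}
  H_{ij}(K)=\frac{(K+m+j+1)!}{(K-i)!}
  \int_q^1 y^{N-1-i}(1-y)^i\cdot(1-y)^j\cdot y^n(1-y)^m\,dy .
\end{equation}
Take the factorials out of the rows and columns, and apply Andr\'eief's
identity with the bases $y^{N-1-i}(1-y)^i$ and $(1-y)^j$. This gives
$\Prob(G(M,N)\le n)=C\int_q^1f(y)\,dy$ with $C$ independent of $q$. As
$q\downarrow0$ the left side tends to $1$, so $C=1$.
\end{proof}

Set
\begin{equation}\label{e-R}
  g(q):=q(1-q)f(q),\qquad
  R(z):=\frac14\Bigl((M+N+n)^2-\frac{n^2}{z}-\frac{m^2}{1-z}\Bigr).
\end{equation}
Note that $R$ is concave on $(0,1)$. The following is our basic estimate.

\begin{prop}\label{prop1}
Let $0<q<1$.
\begin{itemize}
\item[(a)] For every $z\in(0,q)$,
\begin{equation}
  -\frac{g'(q)}{g(q)}\ \ge\ \frac{(q-z)R(z)}{q(1-q)}-\frac1{q-z}.
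\end{equation}
\item[(b)] For some $z\in(0,q)$,
\begin{equation}
  -\frac{g'(q)}{g(q)}\ \le\ \frac{(q-z)R(z)}{q(1-q)}-\frac3{4(q-z)}.
\end{equation}
\end{itemize}
\end{prop}

\section{The loop equation}\label{sec-loop}

Let $\Exp_q$ and $\Var_q$ refer to the ensemble \eqref{e-rho} conditioned on
$\lambda_1=q$, that is, to the density
$\rho(q,\lambda_2,\dots,\lambda_N)/f(q)$. For $0<z<q$ define
\begin{equation}\label{e-X}
  X(z):=S+B,\qquad S:=\sum_{i=1}^N\frac1{z-\lambda_i},\qquad
  B:=\frac n{2z}-\frac m{2(1-z)} .
\end{equation}

\begin{lem}\label{lem-loop}
For $0<z<q<1$,
\begin{equation}\label{e-loop}
  -\frac{g'(q)}{g(q)}
  =\frac{q-z}{q(1-q)}\Bigl(R(z)+z(1-z)\,\Exp_q\bigl[X(z)^2\bigr]\Bigr)
  -\frac1{q-z}.
\end{equation}
\end{lem}

\begin{proof}
Fix $z$, and for $z<y\le1$ put
\begin{equation}\label{e-xi}
  \xi(y):=\frac{y(1-y)}{z-y}=\frac{z(1-z)}{z-y}+y+z-1 .
\end{equation}
Integrate $\sum_{i=1}^N\partial_{\lambda_i}(\xi(\lambda_i)\rho)$, at
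$\lambda_1=q$, over the domain in \eqref{e-f}. There are no boundary terms,
because $\xi(1)=0$ and $\rho$ vanishes when two coordinates coincide. So the
term $i=1$ gives $(\xi f)'(q)$ and the other terms give $0$. Thus
\begin{equation}\label{e-ibp}
  \frac{(\xi f)'(q)}{f(q)}=\Exp_q\biggl[\sum_i\xi'(\lambda_i)
  +\sum_{i\ne j}\frac{\xi(\lambda_i)-\xi(\lambda_j)}{\lambda_i-\lambda_j}
  +\sum_i\frac{n(1-\lambda_i)-m\lambda_i}{z-\lambda_i}\biggr].
\end{equation}
By \eqref{e-xi}, the divided difference of $\xi$ at $y,y'$ is
$\frac{z(1-z)}{(z-y)(z-y')}+1$. Hence the first two sums add up to
$z(1-z)S^2+N^2$. The third sum is $2z(1-z)BS+N(n+m)$. Since
\begin{equation}
  4z(1-z)B^2=\frac{n^2}z+\frac{m^2}{1-z}-(n+m)^2=4N(N+n+m)-4R(z),
\end{equation}
completing the square shows that the right side of \eqref{e-ibp} is
$z(1-z)\Exp_q[X(z)^2]+R(z)$. Since $(\xi f)(q)=-g(q)/(q-z)$, the left side is
\begin{equation}
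  \frac{q(1-q)}{q-z}\Bigl(-\frac{g'(q)}{g(q)}+\frac1{q-z}\Bigr).
\end{equation}
This is \eqref{e-loop}.
\end{proof}

As $X(z)^2\ge0$, Proposition \ref{prop1} (a) follows.

\section{The variance bound}\label{sec-var}

\begin{lem}\label{lem-var}
For $0<z<q<1$,
\begin{equation}\label{e-var}
  z(1-z)\Var_qX(z)\le\frac{q(1-q)}{4(q-z)^2}.
\end{equation}
\end{lem}

\begin{proof}
Given $\lambda_1=q$, the other $N-1$ points have law proportional to
$\Delta^2\,d\nu^{\otimes(N-1)}$, where $d\nu=(y-q)^2y^n(1-y)^m\,dy$ on
$[q,1]$. Let $V\subset L^2(\nu)$ be the space of real polynomials of degree
less than $N-1$, let $\Pi$ be the orthogonal projection onto $V$, and let
$e_1,\dots,e_{N-1}$ be any orthonormal basis of $V$. Such an ensemble is
determinantal with kernel $\sum_je_j(y)e_j(y')$, and so for every bounded real
function $\psi$ one has the standard formula (see e.g.\ \cite[Chapter 4]{PS})
\begin{equation}\label{e-varformula}
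  \Var_q\sum_{i=2}^N\psi(\lambda_i)
  =\sum_j\|\psi e_j\|^2-\sum_{j,k}\langle\psi e_j,e_k\rangle^2
  =\sum_j\|(1-\Pi)(\psi e_j)\|^2 .
\end{equation}
For $\psi(y)=1/(y-z)$ the left side is $\Var_qX(z)$.

The polynomials in $V$ that vanish at $z$ form a subspace of codimension one,
so we may choose the basis with $e_j(z)=0$ for all $j\ge2$. Then
$\psi e_j\in V$ for $j\ge2$, and only the term $j=1$ remains on the right of
\eqref{e-varformula}. This term does not change if a constant is subtracted
from $\psi$. Subtracting the midpoint of the interval $\psi([q,1])$, we obtain
\begin{equation}
  \Var_qX(z)\le\Bigl(\frac{\psi(q)-\psi(1)}2\Bigr)^2
  =\frac{(1-q)^2}{4(q-z)^2(1-z)^2}.
\end{equation}
Now multiply by $z(1-z)$ and use $\frac z{1-z}\le\frac q{1-q}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1} (b)]
The function $z\mapsto\Exp_qX(z)$ is continuous on $(0,q)$. As $z\downarrow0$
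it tends to $+\infty$, since $B\to+\infty$ and $|S|\le N/(q-z)$. As
$z\uparrow q$ it tends to $-\infty$, since $B$ stays bounded and
$S\le-1/(q-z)$. Hence it vanishes at some $z\in(0,q)$. At this point
$\Exp_q[X(z)^2]=\Var_qX(z)$, and inserting \eqref{e-var} into \eqref{e-loop}
gives (b).
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec-proof}

All constants in this section depend only on $t$ and $\gamma_0$. We assume
that $1\le x\le\delta N^{2/3}$, with $\delta$ sufficiently small and $N$
sufficiently large. Let
\begin{equation}
  M=[\gamma N],\qquad n=\bigl[N/a_0-xb_0N^{1/3}\bigr],
\end{equation}
so that the probability to be estimated is $\Prob(G(M,N)\le n)$. Replacing
$\gamma$ by $M/N\in[1,\gamma_0]$ changes $1/a_0$ and $b_0$ by $O(1/N)$. We may
therefore assume from now on that
\begin{equation}\label{e-n}
  M=\gamma N,\qquad n=N/a_0-xb_0N^{1/3}+O(1).
\end{equation}

\subsection{Scaling}

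For $0<r<1$ put
\begin{equation}
  \mu(r):=\frac{(\gamma+1)r^2+2\sqrt\gamma\,r}{1-r^2},\qquad
  A(r):=(r+\sqrt\gamma)(1+r\sqrt\gamma).
\end{equation}
Then $\mu(t)=1/a_0$ and $\mu'(r)=2A(r)/(1-r^2)^2\ge2$. By \eqref{e-n} there is
a unique $r\in[t/2,t]$ with $n=N\mu(r)$, and $t-r=O(xN^{-2/3})$. Set
$p:=r^2$. Substituting
\[
  M+N+n=N\,\frac{\gamma+1+2\sqrt\gamma\,r}{1-r^2},\qquad
  \frac nr=N\,\frac{(\gamma+1)r+2\sqrt\gamma}{1-r^2},\qquad m=N(\gamma-1)
\]
into \eqref{e-R} and its derivative, we find
\begin{equation}\label{e-edge}
  R(p)=0,\qquad R'(p)=\frac{N^2\sqrt\gamma\,A(r)}{p(1-p)^2}.
\end{equation}
Define
\begin{equation}\label{e-sigma}
  \sigma:=\Bigl(\frac{p(1-p)}{R'(p)}\Bigr)^{1/3}
  =\frac{r^{4/3}(1-r^2)}{\gamma^{1/6}A(r)^{1/3}}\,N^{-2/3},
  \qquad s_*:=\frac{t^2-p}{\sigma}.
\end{equation}
Write the density of $(\lambda_1-p)/\sigma$ as
$\sigma f(p+\sigma s)=e^{-\phi(s)}$. The function
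$\phi:\R\to(-\infty,\infty]$ is convex because $f$ is log-concave, and
Lemma \ref{lem-dual} gives
\begin{equation}\label{e-tail}
  \Prob(G(M,N)\le n)=\int_{s_*}^\infty e^{-\phi(s)}\,ds .
\end{equation}

We next compare $s_*$ with $x$. By Taylor's formula in the variable $r^2$,
followed by \eqref{e-sigma} and \eqref{e-ab},
\[
  \mu(t)-\mu(r)=\frac{A(t)}{t(1-t^2)^2}\,\sigma s_*\,\bigl(1+O(t-r)\bigr)
  =b_0N^{-2/3}s_*\,\bigl(1+O(xN^{-2/3})\bigr).
\]
By \eqref{e-n} the left side is $b_0N^{-2/3}x+O(1/N)$. Hence
\begin{equation}\label{e-sx}
  s_*=x+O(x^2N^{-2/3})+O(N^{-1/3}),
\end{equation}
and in particular $x/2\le s_*\le2x$.

\subsection{The derivative of $\phi$}

Let $J:=[0,(t-p)/\sigma]$. Since $t>t^2$, for large $N$ this interval contains
$[0,s_*+1]$, as well as any given bounded subset of $[0,\infty)$.

\begin{lem}\label{lem-phi}
We have $\phi'(0)\le-\frac12$, and for $s\in J$,
\begin{equation}\label{e-phi}
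  \phi'(s)=\frac{s^2}4+O(\sigma s^3)+O\Bigl(\frac1{1+s}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
The point $q=p+\sigma s$ lies in $[t^2/4,t]$. Therefore
\[
  \phi'(s)=-\sigma\,\frac{g'(q)}{g(q)}+O(\sigma),\qquad
  \theta:=\frac{p(1-p)}{q(1-q)}=1+O(\sigma s),\qquad
  \sigma=O\Bigl(\frac1{1+s}\Bigr).
\]
Put $T(v):=R(p+\sigma v)/(\sigma R'(p))$. Since $R$ is concave and $R(p)=0$,
we have $T(v)\le v$ whenever $0<p+\sigma v<1$. Since $R''=O(N^2)$ on
$[t^2/8,t]$ and $R'(p)\ge N^2$, we also have $T(v)=v+O(\sigma v^2)$ for
$-1\le v\le s$. If $z=q-\sigma u$, then by the definition of $\sigma$,
\[
  \sigma\,\frac{(q-z)R(z)}{q(1-q)}=\theta u\,T(s-u),\qquad
  \frac\sigma{q-z}=\frac1u .
\]

Proposition \ref{prop1} (b) now shows that for some $u>0$,
\begin{equation}
  \phi'(s)\le\theta u(s-u)-\frac3{4u}+O(\sigma).
\end{equation}
As $u(s-u)\le s^2/4$, this gives the upper bound in \eqref{e-phi}. At $s=0$
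we have $\theta=1$, and $u^2+\frac3{4u}\ge\frac34$ for all $u>0$. Thus
$\phi'(0)\le-\frac34+O(\sigma)\le-\frac12$.

Proposition \ref{prop1} (a), with $u=\max(1,s/2)$, gives
\begin{equation}
  \phi'(s)\ge\theta u\,T(s-u)-\frac1u+O(\sigma).
\end{equation}
The right side is $O(1)$ for $s\le2$, and is
$\frac{s^2}4+O(\sigma s^3)-\frac2s$ for $s\ge2$. This is the lower bound in
\eqref{e-phi}.
\end{proof}

\subsection{Integration}

By \eqref{e-phi} there is a constant $s_0\ge2$ such that, for large $N$,
$\phi'(s_0)\ge1$ and $\phi'=O(1)$ on $[0,s_0]$. Together with
$\phi'(0)\le-\frac12$ and convexity, this gives a constant $C$ with
\[
  \phi(s)\ge\phi(0)+\tfrac12|s|-C\quad(s\in\R),\qquad
  \phi(s)\le\phi(0)+C\quad(0\le s\le1).
\]
Since $\int_\R e^{-\phi}=1$, it follows that $\phi(0)=O(1)$.

Now let $x\ge L\ge2s_0$, so that $s_*\ge s_0$. Integrating \eqref{e-phi} from
$0$ to $s_*$, we obtain
\begin{equation}\label{e-phival}
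  \phi(s_*)=\frac{s_*^3}{12}+O(\sigma s_*^4)+O(\log s_*).
\end{equation}
By convexity, $\phi(s)\ge\phi(s_*)+s-s_*$ for $s\ge s_*$. On the interval
$[s_*,s_*+s_*^{-2}]\subset J$ we have $\phi'=O(s_*^2)$ by \eqref{e-phi}, and
hence $\phi\le\phi(s_*)+O(1)$. So \eqref{e-tail} yields
\begin{equation}\label{e-last}
  -\phi(s_*)-2\log s_*-O(1)\ \le\ \log\Prob(G(M,N)\le n)\ \le\ -\phi(s_*).
\end{equation}
Finally, by \eqref{e-sx} and the inequality $x^2N^{-1/3}\le1+x^4N^{-2/3}$,
\begin{equation}\label{e-cube}
  s_*^3=x^3+O(x^4N^{-2/3})+O(1).
\end{equation}
As $\sigma=O(N^{-2/3})$ and $s_*\le2x$, the relations \eqref{e-phival},
\eqref{e-last} and \eqref{e-cube} give \eqref{e-main}. After decreasing
$\delta$ and increasing $L$ if necessary, the two error terms in
\eqref{e-main} add up to at most $x^3/24$, and \eqref{e-bound} holds with
$c=1/24$. \qed

\end{document}
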